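\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\done}{\hfill$\Box$\vspace{.1in}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{On the Independence of the Automorphism Problem for Quotients of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S_\kappa(\mu)$ be the subgroup of the symmetric group $S(\mu)$ formed by the permutations which move fewer than $\kappa$ points. Shelah and Truss suggested that for uncountable $\kappa$ the quotients $S(\mu)/S_\kappa(\mu)$ might never have outer automorphisms. It is shown that this statement is independent of ZFC + GCH, relative to a proper class of supercompact cardinals, and that it cannot hold without large cardinal strength. The decisive case is that in which $\kappa=\mu$ is a singular strong limit cardinal. Here all automorphisms are inner if there is a strongly compact cardinal strictly between $cf(\kappa)$ and $\kappa$, or if $cf(\kappa)=\aleph_0$ and PFA holds, whereas $\square_\kappa$ and $2^\kappa=\kappa^+$ give $2^{\kappa^+}$ outer automorphisms. Both in the constructible universe and in the model for the positive answer, we determine exactly which of the groups $S_\lambda(\mu)/S_\kappa(\mu)$, $\kappa>\aleph_0$, have automorphisms not induced by permutations of $\mu$.
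\end{abstract}

\section{Introduction}

In \cite{ACM} Alperin, Covington and Macpherson proved that the quotient of $S(\omega)$ by the finitary permutations has infinite cyclic outer automorphism group, and in \cite{Truss} Truss extended this to every infinite symmetric group $S(\mu)$. Besides the trivial and alternating groups, $S(\mu)$ has one normal subgroup $S_\kappa(\mu)=\{g:|\supp g|<\kappa\}$ for each infinite $\kappa\le\mu^+$, and no others \cite{Scott}. So the same question arises for all the factors $S_\lambda(\mu)/S_\kappa(\mu)$. Shelah and Truss \cite{ST}, who classified these up to elementary equivalence, left their outer automorphism groups open, and raised the possibility that they are trivial whenever $\kappa$ is uncountable.

Let us call an automorphism of $S_\lambda(\mu)/S_\kappa(\mu)$ {\em trivial} if it is conjugation by a member of $S(\mu)$. For $\lambda=\mu^+$ this means `inner'. For $\lambda\le\mu$ there are trivial automorphisms which are outer, so the suggestion has to be read as saying that there are no others. We show that ZFC does not decide the matter, even for the single group $S(\aleph_\omega)/S_{\aleph_\omega}(\aleph_\omega)$ and even under GCH (granted the consistency of supercompact cardinals). We also give the complete answer in two models at opposite extremes.

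Our starting point is Rubin's theorem \cite{Rubin}, reproved in \cite{ST}, that the group determines its action on the ring ${\cal P}_\lambda(\mu)/{\cal P}_\kappa(\mu)$. The closest subsequent work concerns the automorphisms of such rings. Larson and McKenney \cite{LM} gave conditions under which they are induced by functions. For inaccessible $\kappa$, Kellner, Shelah and T\u anasie \cite{KST} showed it consistent that all automorphisms of ${\cal P}(\kappa)/{\cal P}_\kappa(\kappa)$ are densely trivial, while Kellner and Shelah \cite{KS} constructed a nowhere trivial one from $2^\kappa=\kappa^+$. There is an earlier construction of this kind for Calkin algebras \cite{FMS}. The main difficulty for us lies at singular cardinals, where the answer turns out to depend on compactness principles. Our results there are Theorems \ref{main} and \ref{outer}, and the resulting classifications are Theorems \ref{positive} and \ref{inL}.

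Throughout, $\aleph_0<\kappa<\lambda\le\mu^+$, and ${\cal P}_\kappa(X)$ is the set of subsets of $X$ of cardinality $<\kappa$. Such sets are {\em small}, and all others are {\em large}. We write $X\subseteq^*Y$ if $X-Y$ is small, and $X=^*Y$ (`almost equal') if also $Y\subseteq^*X$. A {\em partial injection} of $\Omega$ is a bijection between two subsets of $\Omega$. We identify it with its graph, so that it is a special kind of binary relation. Relations act on the right and are multiplied from left to right, $g^h=h^{-1}gh$, and $1_A$ is the identity relation on $A$ (with $1=1_\Omega$). The {\em field} of a relation is the union of its domain and range. If $\Phi$ is defined on $=^*$-classes, $\Phi(X)$ denotes any representative of the image of the class of $X$.

\vspace{.1in}

The argument runs as follows.

In Section 2 we extend an isomorphism between quotients to partial injections. This allows us to say that it carries one equivalence relation to another, and we show that if it does so for a single relation with many large classes then it is trivial. Short arguments then dispose of $S(\mu)/S_\kappa(\mu)$ when $\kappa<\mu$ or $\kappa$ is a successor.

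Section 3 is the main part of the paper. For singular $\kappa$ a union of $cf(\kappa)$ small sets may be large, so that errors cannot simply be collected and discarded. What replaces this is that a single partial injection can meet each of a small family of error sets in a set of full size. This makes the errors uniform, and it follows in ZFC that every automorphism extends to relations of bounded degree. Applying this to a family of well-orderings, we lift the automorphism canonically on each sufficiently small set of permutations. The distances between these liftings form a subadditive colouring of a directed set. If the colouring is bounded on a cofinal set, the automorphism lifts to an isomorphism between quotients by {\em smaller} normal subgroups, to which Section 2 applies.

In Section 4 we verify that subadditive colourings are so bounded under suitable hypotheses. The methods here are known ones, and the model we use is that of Lambie-Hanson \cite{LH1,LH2}. In Section 5 we go in the other direction, and turn an unbounded subadditive colouring into outer automorphisms. Section 6 deals with $\lambda\le\mu$, where the problem reduces to one about coherent families of functions.

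The outcome may be summarized thus.

(1) For singular $\kappa$, all automorphisms of $S(\kappa)/S_\kappa(\kappa)$ are inner if some strongly compact $\chi$ satisfies $cf(\kappa)<\chi<\kappa$, or if $cf(\kappa)=\aleph_0$ and the Proper Forcing Axiom (PFA) holds.

(2) Relative to a proper class of supercompact cardinals, it is consistent with GCH that all automorphisms of all the groups $S_\lambda(\mu)/S_\kappa(\mu)$ are trivial, except when $\kappa$ is regular and $\lambda=\kappa^+\le\mu$. In the excepted case ZFC provides non-trivial automorphisms, so this is best possible.

(3) If $V=L$, all automorphisms of $S_\lambda(\mu)/S_\kappa(\mu)$ are trivial precisely when
$$\begin{array}{l}
\mbox{either $\lambda=\mu^+$, and $\kappa$ is less than $\mu$ or is a successor,}\\
\mbox{or $\lambda=\mu$, and this cardinal is singular or weakly compact.}
\end{array}$$

\section{Partial injections and a test for triviality}

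We begin with three elementary remarks which will be used repeatedly.

\begin{lemma}\label{easy}
(i) If $\aleph_0\le\theta<\kappa$, the closure of a small set under $\theta$ partial injections and their inverses is small. A partial injection of $\Omega$ whose domain and range have small complements is almost equal to a permutation.

(ii) If $v,w$ are injections with domain $A$, and $Bv=^*Bw$ for all $B\subseteq A$ of cardinality $\kappa$, then $v=^*w$.

(iii) Let $c$ be a function on $T$ such that $\{t:c(th)\ne c(t)\}$ is small for every $h\in\Sym(T)$. Then $c$ is constant outside a small set.
\end{lemma}

\pf (i) The first statement is clear. For the second, close the two complements under the map and its inverse. What remains is permuted.

(ii) Otherwise choose recursively $\kappa$ points $x$ for which the sets $\{xv,xw\}$ have two elements and are pairwise disjoint, and let $B$ consist of these.

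(iii) Take a maximal family of disjoint pairs on each of which $c$ is non-constant. The involution interchanging each pair shows that their union is small, and $c$ is constant outside it. \done

Rubin's result is used in the following form (see \cite[Lemma 3.8 and Corollary 3.9]{ST}, where the defining formulae do not depend on the cardinals). In the target group, `small' of course refers to $\kappa'$.

\begin{theorem}\label{rubin}
An isomorphism $\Phi:S_\lambda(\mu)/S_\kappa(\mu)\to S_{\lambda'}(\mu')/S_{\kappa'}(\mu')$ induces an isomorphism from ${\cal P}_\lambda(\mu)/{\cal P}_\kappa(\mu)$ to ${\cal P}_{\lambda'}(\mu')/{\cal P}_{\kappa'}(\mu')$, also written $\Phi$, such that $\Phi(\supp g)=^*\supp\Phi(g)$ and $\Phi(Ag)=^*\Phi(A)\Phi(g)$.
\end{theorem}

Since $\Phi$ preserves the chain of normal subgroups, it preserves the comparison of cardinalities of large sets. In particular sets of cardinality $\kappa$ go to sets of cardinality $\kappa'$, and an automorphism preserves the cardinality of every large set. By Lemma \ref{easy}(ii), if a permutation $w$ satisfies $\Phi(A)=^*Aw$ for all $A$, then $\Phi(g)=^*g^w$ for all $g$.

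For the rest of this section $|\Omega|=\mu$, $\aleph_0<\kappa,\kappa'\le\mu$, and
$$\Phi:\Sym(\Omega)/S_\kappa(\Omega)\to\Sym(\Omega)/S_{\kappa'}(\Omega)$$
is an isomorphism. We call it trivial if $\kappa=\kappa'$ and it is inner. Note that $\Phi$ and $\Phi^{-1}$ take sets of cardinality $<\mu$ to sets of cardinality $<\mu$.

\begin{lemma}\label{partial}
$\Phi$ extends to a bijection between the $=^*$-classes of partial injections of $\Omega$ which preserves $\subseteq^*$ (in both directions), products and inverses, and satisfies $\Phi(1_A)=^*1_{\Phi(A)}$. It therefore preserves intersections, differences, domains and ranges.
\end{lemma}

\pf For a finite union $p=\bigcup g_i|A_i$ of restrictions of permutations, let $\Phi(p)=\bigcup\Phi(g_i)|\Phi(A_i)$. We have
$$g|A\subseteq^*\bigcup h_j|B_j\ \Leftrightarrow\ A\subseteq^*\bigcup(B_j-\supp gh_j^{-1}),$$
and $(g|A)(h|B)=gh|(A\cap Bg^{-1})$, $(g|A)^{-1}=g^{-1}|Ag$. By Theorem \ref{rubin}, $\Phi$ is a well-defined bijection on the classes of such unions preserving $\subseteq^*$, products and inverses. Such a $p$ is almost equal to a partial injection just when $pp^{-1},p^{-1}p\subseteq^*1$. Finally every partial injection is such a union, since it can be split into two pieces whose domains and ranges have complements of cardinality $\mu$. \done

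\begin{definition}
For relations $X,X'$ on $\Omega$, we say that $X$ {\em corresponds to} $X'$ if for every partial injection $p$, $p\subseteq^*X\Leftrightarrow\Phi(p)\subseteq^*X'$.
\end{definition}

\begin{lemma}\label{test}
Each of the following implies that $\Phi$ is trivial.

(i) There are $A\subseteq\Omega$ of cardinality $\mu$ and an injection $f:A\to\Omega$ such that $\Phi(B)=^*Bf$ for all $B\subseteq A$.

(ii) An equivalence relation $E$ on a subset $D$ of $\Omega$, having $\mu$ classes, all large, corresponds to an equivalence relation $E'$ on a subset $D'$.
\end{lemma}

\pf (i) Since $B$ is small just when $Bf$ is, $\kappa=\kappa'$. Let $p:\Omega\to A$ be a bijection. Then $\Phi(B)=^*\Phi(Bp)\Phi(p)^{-1}=^*Bpf\Phi(p)^{-1}$ for all $B\subseteq\Omega$. As $Af=^*\ran\Phi(p)$, the map $pf\Phi(p)^{-1}$ is almost equal to a permutation by Lemma \ref{easy}(i).

(ii) Consideration of the maps $1_B$ shows that $\Phi(D)=^*D'$. A set $B\subseteq D$ is almost equal to a union of $E$-classes if and only if no large partial injection $p\subseteq E$ has domain in $B$ and range in $D-B$. (For `if', map the smaller of $C\cap B$ and $C-B$ into the other, in every class $C$.) The same holds for $E'$. So $\Phi$ maps the algebra of unions of $E$-classes modulo small sets, which is isomorphic to ${\cal P}(D/E)$, onto the similar algebra for $E'$. The latter is therefore atomic.

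A large union of small $E'$-classes can be split into two such unions. This is clear if there are at least $\kappa'$ classes, and otherwise their cardinalities are unbounded in $\kappa'$, and we take alternate terms of a cofinal sequence. So the union of all the small $E'$-classes is small. Hence there is a bijection $C\mapsto C'$ from the $E$-classes to the large $E'$-classes such that $\Phi(\bigcup{\cal C})=^*\bigcup\{C':C\in{\cal C}\}$ for every ${\cal C}\subseteq D/E$.

Let $A$ meet each $E$-class in one point, and write $C_a$ for the class of $a\in A$. Every partial injection in $E\cap A^2$ is contained in $1$, so every partial injection in $E'\cap\Phi(A)^2$ is almost contained in $1$. We may thus choose $A'=^*\Phi(A)$ meeting each $E'$-class at most once. Let $af$ be the point of $A'\cap C_a'$, if there is one. For $B\subseteq A$,
$$\Phi(B)=\Phi\Big(A\cap\bigcup_{a\in B}C_a\Big)=^*A'\cap\bigcup_{a\in B}C_a'=Bf.$$
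In particular $A-\dom f$ is small, and (i) applies. \done

\begin{theorem}\label{zfc}
$\Phi$ is trivial if (i) $\kappa,\kappa'<\mu$, or (ii) $\kappa=\kappa'=\mu$ is a successor cardinal.
\end{theorem}

\pf (i) Let $\theta=\max(\kappa,\kappa')$, and let $K$ be a group of cardinality $\theta$ acting freely on $\Omega$. Let $K'$ be generated by one representative of each $\Phi(k)$, $k\in K$, and let $E=\bigcup K$ and $E'=\bigcup K'$ be the orbit relations. We claim that there is $Z$ with $|Z|<\mu$ such that $\Phi(p)\subseteq^*E'$ for every partial injection $p\subseteq E$ whose field is disjoint from $Z$.

If not, we can choose partial injections $p_i\subseteq E$ of cardinality $\kappa$ and $q_i=^*\Phi(p_i)$ of cardinality $\kappa'$, for $i<\theta^+$, such that $q_i\cap E'=\emptyset$, the $p_i$ have disjoint fields, and the $q_i$ have disjoint fields. Indeed, let $U$ and $U'$ be the unions of the fields of the earlier $p_j$ and $q_j$ respectively, and take a counterexample $p$ to the claim for $Z=U\cup\Phi^{-1}(U')$. Let $q_i\subseteq\Phi(p)-E'$ have cardinality $\kappa'$ and field disjoint from $U'$, and let $p_i=p\cap\Phi^{-1}(q_i)$.

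Now $q=\bigcup q_i$ is a partial injection disjoint from $E'$. So $\Phi^{-1}(q)$ has small intersection with each $k\in K$, and $|\Phi^{-1}(q)\cap E|\le\theta$. But it meets all the $\theta^+$ disjoint sets $p_i$. This proves the claim.

By symmetry there is a similar set $Z'$ for $\Phi^{-1}$. Let $D$ be the union of the $E$-classes disjoint from $Z\cup\Phi^{-1}(Z')$, and $D'=\Phi(D)-Z'$. Then $E\cap D^2$ corresponds to $E'\cap D'^2$, and Lemma \ref{test}(ii) applies.

(ii) Let $\kappa=\theta^+$. As $\kappa\le2^\theta$, there are sets $A_a$ $(a<\theta)$ such that the relation $E$ of belonging to the same sets $A_a$ has $\kappa$ classes, all large. Define $E'$ in the same way from the $\Phi(A_a)$. Since $\kappa$ is regular, $p\subseteq^*E$ if and only if $1_{A_a}p=^*p1_{A_a}$ for every $a$, and similarly for $E'$. So $E$ corresponds to $E'$. \done

\section{Lifting automorphisms of $S(\kappa)/S_\kappa(\kappa)$ for singular $\kappa$}

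In this section $\kappa$ is singular, $\tau=cf(\kappa)$, and $(\kappa_i)_{i<\tau}$ is an increasing sequence of infinite cardinals cofinal in $\kappa$. We let $|\Omega|=\kappa$, and fix an automorphism $\Phi$ of $\Sym(\Omega)/S_\kappa(\Omega)$ and an infinite cardinal $\theta$ with $\theta^\tau=\theta<\kappa$.

A relation on $\Omega$ is {\em thin} if it is a union of at most $\theta$ partial injections. Subsets, inverses and products of thin relations are thin, and their multiplication respects $=^*$. Our first aim is to extend $\Phi$ to them. A thin relation may contain $2^\kappa$ partial injections, but $\theta$ of these are enough to test it.

\begin{lemma}\label{family}
For any thin $X$ there is a family $\cal F$ of at most $\theta$ partial injections contained in $X$ such that

(i) every large subset of $X$ has large intersection with some member of $\cal F$,

(ii) whenever ${\cal F}=\bigcup_{i<\tau}{\cal F}_i$, there is $i$ such that $X\subseteq^*\bigcup{\cal F}_i$.
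\end{lemma}

\pf Partition $\Omega$ into small sets $\Omega_j$ $(j<\tau)$, and $X$ into partial injections $p_a$ $(a<\theta)$. Call each non-empty set $p_a\cap(\Omega_j\times\Omega_k)$ a {\em cell}, with {\em levels} $j$ and $k$. There are at most $\theta$ cells, and for each $j<\tau$ those having a level $\le j$ have small union. Let $\cal F$ consist of the unions of sequences $(C_i)_{i<\tau}$ of cells in which both levels of each $C_i$ exceed all levels of its predecessors. These unions are partial injections, and $|{\cal F}|\le\theta^\tau=\theta$.

Given large sets $Y_i\subseteq X$ for $i<\tau$, we can choose such a sequence with $|C_i\cap Y_i|>\kappa_i$. For at stage $i$ the cells excluded by the earlier choices have small union, and the rest of $Y_i$ is covered by at most $\theta$ cells. Taking all $Y_i$ equal gives (i). If (ii) failed, taking $Y_i=X-\bigcup{\cal F}_i$ would give a member of $\cal F$ lying in no ${\cal F}_i$. \done

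\begin{lemma}\label{glue}
Let $X$ be thin. Suppose that for each partial injection $p\subseteq X$ we are given $R_p\subseteq p$, and that $R_p\cap q=^*R_q\cap p$ for all $p,q$. Then there is $R\subseteq X$ such that $R\cap p=^*R_p$ for all $p$.
\end{lemma}

\pf Take $\cal F$ from Lemma \ref{family}, and write $\Delta_{pq}$ for the small set $(R_p\triangle R_q)\cap p\cap q$. There is a partial injection $v\subseteq X$ such that
$$|v\cap\Delta_{pq}|=|\Delta_{pq}|\quad\mbox{whenever $p,q\in{\cal F}$ and }|\Delta_{pq}|>\theta.$$
To construct it, well-order the at most $\theta$ sets $\Delta$ concerned, and order the pairs $(\alpha,\Delta)$ with $\alpha<|\Delta|$ lexicographically. The pair $(\alpha,\Delta)$ has at most $\theta+|\alpha|<|\Delta|$ predecessors. As $\Delta$ is a partial injection, at this step we can put into $v$ a member of $\Delta$ both of whose co-ordinates are new.

Let $e(p)=|\Delta_{pv}|<\kappa$. Since $v\cap\Delta_{pq}\subseteq\Delta_{pv}\cup\Delta_{qv}$, we obtain
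$$|\Delta_{pq}|\le\theta+e(p)+e(q)\quad\mbox{for all }p,q\in{\cal F}.$$
Put ${\cal F}_i=\{p\in{\cal F}:e(p)\le\kappa_i\}$, choose $i$ with $X\subseteq^*\bigcup{\cal F}_i$, and let $R=\bigcup\{R_p:p\in{\cal F}_i\}$. For $q\in\cal F$,
$$(R\cap q)\triangle R_q\ \subseteq\ \Big(X-\bigcup{\cal F}_i\Big)\cup\bigcup_{p\in{\cal F}_i}\Delta_{pq},$$
and the last union has cardinality at most $\theta+\kappa_i+e(q)<\kappa$. So $R\cap q=^*R_q$. For an arbitrary partial injection $p\subseteq X$, it follows that $(R\cap p)\triangle R_p$ has small intersection with every $q\in\cal F$, and so is small. \done

\begin{lemma}\label{thin}
Every thin $X$ corresponds to a thin relation $\Phi(X)$, unique up to $=^*$. This extends $\Phi$ to a permutation of the $=^*$-classes of thin relations which preserves $\subseteq^*$ (in both directions), inverses and products.
\end{lemma}

\pf Take $\cal F$ from Lemma \ref{family}, and let $Y=\bigcup\{\Phi(f):f\in{\cal F}\}$, which is thin. If $p\subseteq X$ is a partial injection then $\Phi(p)\subseteq^*Y$, since $\Phi^{-1}(\Phi(p)-Y)$ is almost contained in $X$ and has small intersection with every member of $\cal F$. For each partial injection $q\subseteq Y$ choose $R_q\subseteq q$ almost equal to $\Phi(\Phi^{-1}(q)\cap X)$. By Lemma \ref{partial} these satisfy the hypothesis of Lemma \ref{glue}, and we get $R\subseteq Y$. For $q\subseteq Y$,
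$$q\subseteq^*R\ \Leftrightarrow\ R_q=^*q\ \Leftrightarrow\ \Phi^{-1}(q)\subseteq^*X,$$
and for $q\not\subseteq^*Y$ the first and last statements both fail. So $X$ corresponds to $R$.

By Lemma \ref{family}(i) every large thin relation contains a large partial injection. Hence for thin $X,X_1$ we have $X\subseteq^*X_1$ if and only if each partial injection almost contained in $X$ is almost contained in $X_1$. This gives uniqueness and the preservation of $\subseteq^*$ and inverses, and the same construction for $\Phi^{-1}$ gives surjectivity.

For products it suffices to show, for thin $X,X_1,Z$, that $XX_1\subseteq^*Z$ if and only if $pp_1\subseteq^*Z$ for all partial injections $p\subseteq X$, $p_1\subseteq X_1$. Suppose that $XX_1-Z$ is large, and consider the triples $(x,y,z)$ with $(x,y)\in X$, $(y,z)\in X_1$ and $(x,z)\notin Z$. There are $\kappa$ of them, and each point occurs in at most $\theta$. So we can choose $\kappa$ with no points in common, and these provide $p$ and $p_1$ with $pp_1\not\subseteq^*Z$. The converse is clear. \done

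It follows that $\Phi$ also preserves finite unions, intersections and differences of thin relations, and their ranges (as $1_{\ran X}=1\cap X^{-1}X$).

We now identify $\Omega$ with $\theta\times T$, where $|T|=\kappa$. For $\rho\subseteq\theta^2$ let $\hat\rho$ be the thin relation $\{((a,t),(b,t)):(a,b)\in\rho,\ t\in T\}$.

\begin{lemma}\label{grid}
After composing $\Phi$ with an inner automorphism, we have $\Phi(\hat\rho)=^*\hat\rho$ for every $\rho\subseteq\theta^2$.
\end{lemma}

\pf Let $W=\hat\rho$ where $\rho$ is the ordering $\le$ of $\theta$, and let $E=W\cup W^{-1}$. Put $W'=\Phi(W)$ and $E'=W'\cup W'^{-1}$. The equations $W\cap W^{-1}=1$, $WW=W$, $EE=E$ hold for $W'$ and $E'$ up to $=^*$. So after discarding a small set closed under $E'$, we find that $E'$ is an equivalence relation whose classes, which we call {\em rows}, are linearly ordered by $W'$. Each row has at most $\theta$ points, so there are $\kappa$ rows.

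Any partial injection $p$ with $p\subseteq^*W^{-1}-1$ and $\ran p\subseteq^*\dom p$ is small. For we may assume that $p\subseteq W^{-1}-1$, and then every $E$-class meeting $\dom p$ also meets $\ran p-\dom p$, being well-ordered. By Lemma \ref{thin}, $W'$ has the same property. If $\kappa$ rows contained infinite descending sequences, the map shifting one such sequence in each of them would violate it. Discarding a small set of rows, we may therefore suppose that all rows are well-ordered.

The sets $M=\Omega-\ran(W-1)$ and $M'$ of least elements of the classes of $E$ and $E'$ satisfy $M'=^*\Phi(M)$. Every permutation of $M$ extends to a permutation $g$ of $\Omega$ with $g^{-1}Wg=W$. Hence every permutation $h$ of $M'$ is almost contained in a permutation $g$ with $g^{-1}W'g=^*W'$. Outside a small set closed under $g^{\pm1}$ and $E'$, this $g$ is an automorphism of $W'$. So the rows of $x$ and $xh$ have the same order-type for all but a small set of $x\in M'$. By Lemma \ref{easy}(iii) we may suppose, discarding further rows, that all rows have the same order-type $\gamma$. We can thus identify what is left with $\gamma\times T$ in such a way that $W'$ comes from the ordering of $\gamma$.

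As well-orderings are rigid, the argument just given shows that $g^{-1}Wg=^*W$ if and only if $g$ is almost equal to a map $(a,t)\mapsto(a,th)$ with $h\in\Sym(T)$. Apply Lemma \ref{easy}(iii) to the traces of a relation $X\subseteq E$ on the sets $\theta\times\{t\}$. We see that $g^{-1}Xg=^*X$ for all such $g$ if and only if $X=^*\hat\rho$ for some $\rho$, which is then unique. The same statements hold for $W'$ and $\gamma\times T$.

So $\Phi$ induces a bijection $\rho\mapsto\rho'$ from the relations on $\theta$ to those on $\gamma$, preserving inclusion, products and the identity. On the atoms below the identity this gives a bijection from $\theta$ to $\gamma$. Since $(a,b)\in\rho\Leftrightarrow1_{\{a\}}\rho1_{\{b\}}\ne\emptyset$, this bijection carries every $\rho$ to $\rho'$. In particular it preserves the ordering, so $\gamma=\theta$ and $\rho'=\rho$. Our identification of almost all of $\Omega$ with $\gamma\times T$ is almost equal to a permutation of $\Omega$, which provides the required inner automorphism. \done

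We assume from now on that $\Phi$ has been so adjusted. Let $\Gamma=\Sym(T)$, and for $g,h\in\Gamma$ let $\delta(g,h)=|\supp gh^{-1}|$. For a sequence $\overline f=(f_a)_{a<\theta}\in\Gamma^\theta$ let $[\overline f]$ be the permutation $(a,t)\mapsto(a,tf_a)$. Write $\overline f\approx\overline g$ if $[\overline f]=^*[\overline g]$. As $\theta<\kappa$, this says that
$$\sup_{a<\theta}\delta(f_a,g_a)<\kappa,$$
so it expresses a {\em uniform} bound on the errors. For $\pi:\theta\to\theta$, let $\overline f_\pi$ be the sequence whose $a$th entry is $f_{a\pi}$.

\begin{lemma}\label{lift}
For each $\overline f\in\Gamma^\theta$ there is $\overline f^{\,*}\in\Gamma^\theta$, unique up to $\approx$, such that $\Phi([\overline f])=^*[\overline f^{\,*}]$. This defines an automorphism of $\Gamma^\theta/\!\approx$, and $(\overline f_\pi)^*\approx(\overline f^{\,*})_\pi$ for every $\pi:\theta\to\theta$.
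\end{lemma}

\pf We show that $g\in\Sym(\Omega)$ is almost equal to some $[\overline f]$ if and only if $(U\times T)g=^*U\times T$ for all $U\subseteq\theta$. Since $\Phi$ fixes the sets $U\times T$, this will prove all but the last assertion.

Assume the latter condition, and for $a\ne b$ let $n(a,b)$ be the number of points taken by $g$ from $\{a\}\times T$ to $\{b\}\times T$. Only a small set of points enter or leave any one $\{a\}\times T$. So if the sum of all the $n(a,b)$ were $\kappa$, we could choose recursively disjoint pairs $(a_i,b_i)$, $i<\tau$, with $n(a_i,b_i)>\kappa_i$, and $U=\{a_i:i<\tau\}$ would violate the condition. Thus $g$ changes the first co-ordinate only on a small set, and we redefine it as the identity on the closure of this set under $g^{\pm1}$. The converse is clear.

Finally, $\overline g\approx\overline f_\pi$ if and only if $[\overline g]\hat\pi=^*\hat\pi[\overline f]$, and this equation between thin relations is preserved by $\Phi$. \done

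In particular, taking $\pi$ constant, we see that the constant sequences are preserved up to $\approx$. So we obtain an automorphism $\varphi$ of $\Gamma/S_\kappa(T)$, and moreover $f^*_a=^*\varphi(f_a)$ for all $\overline f$ and $a$. The lemma thus chooses representatives for any $\theta$ values of $\varphi$ canonically, up to a uniformly small error. To make the choice for all values at once we need the following principle.

\begin{definition}
A {\em subadditive $\tau$-colouring} of a partially ordered set $\Lambda$ is a function $d(x,y)<\tau$, defined for $x\le y$, such that $d(x,x)=0$ and, whenever $x\le y\le z$,
$$d(x,z)\le\max(d(x,y),d(y,z)),\qquad d(x,y)\le\max(d(x,z),d(y,z)).$$
For regular $\tau\le\theta$, $B(\tau,\theta)$ is the statement that if every subset of $\Lambda$ of cardinality $\le\theta$ has an upper bound, then for every subadditive $\tau$-colouring $d$ of $\Lambda$ there are $i<\tau$ and a cofinal $\Lambda_0\subseteq\Lambda$ such that $d(x,y)\le i$ for all $x\le y$ in $\Lambda_0$.
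\end{definition}

\begin{theorem}\label{main}
Suppose that $\kappa$ is singular, $\tau=cf(\kappa)\le\theta$, $\theta^\tau<\kappa$, and $B(\tau,\theta)$ holds. Then every automorphism of $S(\kappa)/S_\kappa(\kappa)$ is inner.
\end{theorem}

\pf As $B(\tau,\theta)$ implies $B(\tau,\theta^\tau)$, we may assume that $\theta^\tau=\theta$, and use the notation above. Let $\Lambda$ consist of the non-empty subsets of $\Gamma$ of cardinality $\le\theta$, ordered by inclusion. For $F\in\Lambda$ choose $\overline f\in\Gamma^\theta$ with range $F$, and for $h\in F$ put $\ell_F(h)=f^*_{a(h)}$, where $a(h)$ is least such that $f_{a(h)}=h$. Any $\overline g\in F^\theta$ equals $\overline f_\pi$ where $b\pi=a(g_b)$. So by Lemma \ref{lift},
$$\overline g^{\,*}\approx(\ell_F(g_b))_{b<\theta}\quad\mbox{for all }\overline g\in F^\theta.$$
It follows that for $F\subseteq F'$ there is a least $d(F,F')<\tau$ such that
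$$\delta(\ell_F(h),\ell_{F'}(h))\le\kappa_{d(F,F')}\quad\mbox{for all }h\in F.$$
By the triangle inequality for $\delta$, $d$ is subadditive. Let it be bounded by $i$ on the cofinal set $\Lambda_0$. For each $h\in\Gamma$ let $\ell(h)=\ell_F(h)$ for some $F\in\Lambda_0$ containing $h$. Any two members of $\Lambda_0$ are contained in a third, so $\delta(\ell(h),\ell_F(h))\le\kappa_i$ whenever $h\in F\in\Lambda_0$. Therefore
$$\overline g^{\,*}\approx(\ell(g_b))_{b<\theta}\quad\mbox{for all }\overline g\in\Gamma^\theta.$$
In the same way we obtain a function $m:\Gamma\to\Gamma$ for $\Phi^{-1}$.

We claim that there is an infinite $\sigma_0<\kappa$ such that for all $g,h\in\Gamma$,
$$\delta(\ell(gh),\ell(g)\ell(h))\le\sigma_0\quad\mbox{and}\quad\delta(\ell(m(g)),g)\le\sigma_0.$$
For if either quantity were not bounded below $\kappa$, this would be witnessed by $\tau\le\theta$ choices of $g$ and $h$. Listing these as sequences, we would contradict the fact that $\ell$ and $m$ induce mutually inverse automorphisms of $\Gamma^\theta/\!\approx$.

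So for each cardinal $\sigma$ with $\sigma_0\le\sigma<\kappa$, $\ell$ induces a homomorphism from $\Gamma$ {\em onto} $\Gamma/S_{\sigma^+}(T)$. The kernels increase strictly with $\sigma$, and they are contained in $S_\kappa(T)$ because $\ell(h)=^*\varphi(h)$. Since $\kappa$ is a limit cardinal, we can therefore choose $\sigma$ so that the kernel is $S_\nu(T)$ with $\aleph_0<\nu<\kappa$. Theorem \ref{zfc}(i) applies to the resulting isomorphism
$$\Gamma/S_\nu(T)\to\Gamma/S_{\sigma^+}(T),$$
and gives $w\in\Gamma$ such that $\varphi(h)=^*h^w$ for all $h$. Any large $A\subseteq T$ is the support of some $h$, and then $\theta\times A$ is the support of $(a,t)\mapsto(a,th)$. Hence $\Phi(\theta\times A)=^*\theta\times Aw$, and so $\Phi(\{0\}\times A)=^*\{0\}\times Aw$. By Lemma \ref{test}(i), $\Phi$ is inner. \done

\section{Bounding subadditive colourings}

The principle $B(\tau,\theta)$ belongs to the circle of `narrow system' properties studied in \cite{LH1,LH2}. The arguments of this section follow those papers and, for the P-ideal dichotomy, \cite{PID,Viale}. We include them in order to have exactly the statements required. We shall use the fact that if all subsets of $\Lambda$ of cardinality $\le\tau$ have upper bounds, and $\Lambda$ is a union of $\tau$ sets, then one of these is cofinal.

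Recall that a {\em P-ideal} on $\Lambda$ is an ideal $\cal I$ of countable sets, containing the finite sets, such that any countably many members are contained modulo finite in a single member. The {\em P-ideal dichotomy} (PID) says that for any such $\cal I$, either some uncountable set has all its countable subsets in $\cal I$, or $\Lambda$ is a countable union of sets having no infinite subset in $\cal I$. It follows from PFA, and is consistent with GCH relative to a supercompact cardinal \cite{PID}.

\begin{lemma}
(i) If $\chi$ is strongly compact and $\tau<\chi$ is regular, then $B(\tau,\chi)$ holds.

(ii) PID implies $B(\aleph_0,\aleph_1)$.
\end{lemma}

\pf (i) The sets $\{z:z\ge x\}$ generate a $\chi$-complete filter on $\Lambda$. Extend it to a $\chi$-complete ultrafilter, and let $e(x)$ be the value taken by $d(x,z)$ on a set of $z$ in the ultrafilter. Then $d(x,y)\le\max(e(x),e(y))$, and $e$ is constant on a cofinal set.

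(ii) Let $\cal I$ consist of the countable $A\subseteq\Lambda$ on which $d(\cdot,z)$ is finite-to-one, where $z$ is an upper bound of $A$. The choice of $z$ is immaterial, since for $x\le z\le z'$ we have $d(x,z)=d(x,z')$ whenever either exceeds $d(z,z')$. If $z$ bounds sets $A_n\in\cal I$ for $n<\omega$, then $\bigcup_n\{x\in A_n:d(x,z)\ge n\}\in\cal I$, so $\cal I$ is a P-ideal. Any set of cardinality $\aleph_1$ has an upper bound $z$, and $d(\cdot,z)$ is constant on an infinite subset of it. So the second alternative of PID holds, and some cofinal $\Lambda_0$ has no infinite subset in $\cal I$. If there were $x_n\le y_n$ in $\Lambda_0$ with $d(x_n,y_n)\ge n$, and $z$ were above them all, then $d(\cdot,z)$ would be unbounded on $\{x_n,y_n:n<\omega\}$, giving such a subset. \done

Together with Theorem \ref{main} (and $2^{\aleph_0}=\aleph_2$ under PFA) this gives

\begin{corollary}\label{pfa}
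Let $\kappa$ be singular. Every automorphism of $S(\kappa)/S_\kappa(\kappa)$ is inner in each of the following cases:

(i) $cf(\kappa)<\chi<\kappa$ for some strongly compact $\chi$,

(ii) $cf(\kappa)=\aleph_0$, $2^{\aleph_0}<\kappa$, and PID holds,

(iii) $cf(\kappa)=\aleph_0$ and PFA holds.
\end{corollary}

To treat all cofinalities at once we use generic embeddings. These also give a second principle, which is needed only when $\lambda\le\mu$.

\begin{definition}
Let $\nu$ be an infinite cardinal. A family of functions is {\em $\nu$-coherent} if any two of them differ at fewer than $\nu$ points of their common domain. It is {\em $\nu$-trivial} if there is a function on the union of the domains which differs from each of them at fewer than $\nu$ points. $C(\nu)$ is the statement that for every set $I$, every $\nu$-coherent family of functions $w_A:A\to I$, indexed by all $A\subseteq I$ with $|A|\le\nu^+$, is $\nu$-trivial.
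\end{definition}

A forcing is {\em $\nu^+$-closed} if all descending sequences of length $<\nu^+$ have lower bounds.

\begin{lemma}\label{generic}
Suppose that for every set $X$ some $\nu^+$-closed forcing adds an elementary embedding $j:V\to M$, with $M$ transitive and critical point $\nu^{++}$, such that $j''X$ belongs to $M$ and has cardinality $<j(\nu^{++})$ there. Then $C(\nu)$ holds, and if $\nu$ is regular so does $B(\nu,\nu^+)$.
\end{lemma}

\pf For $C(\nu)$ take $X=I$. The image under $j$ of the family $(w_A)$ has a member $w^*$ with domain $j''I$. Let $u(x)=y$ if $w^*(j(x))=j(y)$, and $u(x)=x$ if there is no such $y$. By elementarity $u$ differs from each $w_A$ at fewer than $\nu$ points. So it suffices to find a condition deciding all values of $u$. If there is none, construct descending sequences $(r_\xi)_{\xi\le\nu}$, $(s_\xi)_{\xi\le\nu}$ as follows. Choose $x_\xi$ such that $r_\xi$ does not decide $u(x_\xi)$, let $s_{\xi+1}$ decide it, and let $r_{\xi+1}$ decide it differently. At limits take lower bounds. Then $A=\{x_\xi:\xi<\nu\}$ has cardinality $\nu$, and $r_\nu,s_\nu$ decide $u|A$ as two functions which differ everywhere, though each differs from $w_A$ at fewer than $\nu$ points. This is impossible.

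For $B(\nu,\nu^+)$ take $X=\Lambda$. Let $z\in j(\Lambda)$ be an upper bound of $j''\Lambda$, and put $\Lambda_i=\{x\in\Lambda:j(d)(j(x),z)\le i\}$ for $i<\nu$. By subadditivity,
$$\mbox{if $x\le y$ and $y\in\Lambda_i$, then }\ x\in\Lambda_i\Leftrightarrow d(x,y)\le i.$$
No $\nu$-sequences have been added, so there are a condition $r$ and $i_0<\nu$ such that $r$ forces $\Lambda_i$ to be cofinal for all $i\ge i_0$. If some extension of $r$ decides one of these sets completely, we are done. Otherwise we obtain as before conditions $r',s'$ and points $x_i$ $(i_0\le i<\nu)$ such that $r'$ and $s'$ decide each statement $x_i\in\Lambda_i$ in opposite ways. Let $y$ be above all the $x_i$. For some $i\ge i_0$, both $r'$ and $s'$ have extensions forcing $y\in\Lambda_i$. Both extensions force $x_i\in\Lambda_i\Leftrightarrow d(x_i,y)\le i$, a contradiction. \done

\begin{theorem}\label{model}
If ZFC is consistent with a proper class of supercompact cardinals, then it is consistent with the conjunction of the following: GCH, there are no inaccessible cardinals, $B(\tau,\tau^+)$ for all regular $\tau$, and $C(\nu)$ for all infinite $\nu$.
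\end{theorem}

\pf We use the iteration of \cite[Section 5]{LH1}. Cutting off the universe if necessary, we may assume that no limit of supercompact cardinals is regular. Define a continuous increasing sequence by $\chi_0=\aleph_0$, with $\chi_{\alpha+1}=\chi_\alpha^+$ if $\alpha$ is a limit, and $\chi_{\alpha+1}$ the next supercompact cardinal if $\alpha$ is zero or a successor. Iterate with full supports, forcing with ${\rm Col}(\chi_\alpha,{<}\chi_{\alpha+1})$ at the stages of the second kind. The extension satisfies ZFC and $\aleph_\alpha=\chi_\alpha$ for all $\alpha$, so its uncountable limit cardinals are singular. It satisfies GCH, since stage $\alpha+1$ collapses $2^{\chi_\alpha}$ to $\chi_{\alpha+1}$, and from that stage on no subsets of $\chi_\alpha$ are added.

Fix $\nu=\chi_\alpha$ and $\chi=\chi_{\alpha+2}$. Any given colouring or coherent family appears after some set-sized part of the iteration. So it is enough to verify the hypothesis of Lemma \ref{generic} in each such model $V_1$ beyond stage $\alpha+1$. The cardinal $\chi$ is still supercompact in the model $V_0$ reached just before that stage, and $V_1=V_0[G][H]$, where $G$ is generic for $\mathbb C={\rm Col}(\nu^+,{<}\chi)$ and $H$ for a $\chi$-directed closed $\mathbb Q$. Given $X\in V_1$, let $j:V_0\to M_0$ witness that $\chi$ is $\beta$-supercompact, where $\beta\ge|X|,|\mathbb C*\mathbb Q|$. By the absorption property of the Levy collapse (see \cite{Cummings}), $j(\mathbb C)$ is equivalent to $\mathbb C*\mathbb Q*\mathbb R$ with $\mathbb R$ $\nu^+$-closed. After forcing with $\mathbb R$ over $V_1$, $j$ extends to $V_0[G]$, and its target model is closed under $\nu$-sequences and contains the directed set $j''H$. This has a lower bound in $j(\mathbb Q)$, and forcing with $j(\mathbb Q)$ below it extends $j$ to $V_1$. Both steps are $\nu^+$-closed, and $j''X$ is as required since $j''\beta\in M_0$ and $\beta<j(\chi)$. \done

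\section{Outer automorphisms and the case $2^\kappa=\kappa^+$}

We now show that some hypothesis on colourings is needed in Theorem \ref{main}. As in \cite{FMS} and \cite{KS}, our automorphisms are limits of $\kappa^+$ inner ones, and as in \cite{KS}, limit stages are passed by arranging that each point is moved only finitely often. Here this is achieved by means of a colouring, which lets us handle singular and inaccessible cardinals together.

Let $\tau=cf(\kappa)$. We use the following result of Todor\v cevi\'c \cite[Sections 7.3 and 9.1]{Walks}. (His function $\rho$ takes values in $\kappa$, and we group these into $\tau$ consecutive bounded intervals.)

\begin{theorem}\label{rho}
If $\kappa$ is regular or $\square_\kappa$ holds, there is a subadditive $\tau$-colouring $d$ of $\kappa^+$ such that all the sets $D(\xi,i)=\{\eta\le\xi:d(\eta,\xi)\le i\}$ are small.
\end{theorem}

By subadditivity, if $\eta\in D(\xi,i)$ then $D(\eta,i)=D(\xi,i)\cap(\eta+1)$.

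\begin{lemma}\label{product}
Let $(z_s)_{s\in I}$ be a well-ordered family of permutations of $\kappa$. Suppose that ordinals $i(s)$ are given such that $i(s)>i(t)$ whenever $s<t$ and the supports of $z_s$ and $z_t$ meet. Then when the $z_s$ are applied successively each point moves only finitely often, and the resulting product $\prod z_s$ is a permutation. It commutes with any permutation commuting with all the $z_s$. Omitting factors whose supports have small union changes it only on a small set.
\end{lemma}

\pf Two consecutive moves of a point are made by factors whose supports meet, so the values $i(s)$ decrease along its trajectory, which is therefore finite. So the product is defined, and being a pointwise limit of its initial products it is injective and has the commutation property, by induction. For the same reason each point $y$ lies in only finitely many supports. Hence at a limit stage $y$ is fixed by all sufficiently late factors, which gives surjectivity by induction. It also follows that $y$ lies on only finitely many trajectories. The last statement is then clear, since a trajectory avoiding the supports of the omitted factors is unchanged. \done

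\begin{theorem}\label{outer}
Let $\kappa$ be an uncountable strong limit cardinal with $2^\kappa=\kappa^+$, and suppose that $\kappa$ is regular or $\square_\kappa$ holds. Then the outer automorphism group of $S(\kappa)/S_\kappa(\kappa)$ has cardinality $2^{\kappa^+}$.
\end{theorem}

\pf Fix $d$ as in Theorem \ref{rho}, an increasing sequence $(\kappa_i)_{i<\tau}$ of infinite cardinals cofinal in $\kappa$, and an enumeration $(f_\xi)_{\xi<\kappa^+}$ of $S(\kappa)$. For each $U\subseteq\kappa^+$ we construct an automorphism $\Phi_U$. All choices are made using a fixed well-ordering, so that those at stage $\xi$ depend only on $U\cap\xi$.

At stage $\xi<\kappa^+$ we define in turn a permutation $h_\xi$, a finite set $P_\xi\subseteq S(\kappa)$, involutions $z_{\xi i}$ for $i<\tau$, and a permutation $e_\xi$. The set $P_\xi$ consists of $f_\xi$ and $h_\xi$, together with $e_\eta$ if $\xi=\eta+1$. The involutions are to satisfy

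(a) $z_{\xi i}$ commutes with all members of $P_\eta$ for $\eta\in D(\xi,i)$,

(b) $\kappa_i\le|\supp z_{\xi i}|\le\kappa_i+|D(\xi,i)|$,

(c) $\supp z_{\xi i}$ is disjoint from $\supp z_{\eta j}$ whenever $\eta\in D(\xi,i)$, $j\le i$ and $(\eta,j)\ne(\xi,i)$.

\noindent By (b), and as $D(\eta,j)\subseteq D(\xi,i)$ for such $\eta$ and $j$, we have
$$\bigcup\{\supp z_{\eta j}:\eta\in D(\xi,i),\ j\le i\}\ \mbox{ is small.}\eqno(*)$$

We let
$$h_\xi=\prod\{z_{\eta i}:\eta\in U\cap\xi,\ d(\eta,\xi)\le i<\tau\},$$
the pairs $(\eta,i)$ being ordered lexicographically. Lemma \ref{product} applies. For if $(\eta,j)<(\eta',i)$ both occur and $j\le i$, then $d(\eta,\eta')\le\max(d(\eta,\xi),d(\eta',\xi))\le i$, and the supports are disjoint by (c).

The $z_{\xi i}$ are chosen by recursion on $i$. The group $K$ generated by the $P_\eta$ for $\eta\in D(\xi,i)$ has cardinality at most $\sigma=\aleph_0+|D(\xi,i)|<\kappa$. The supports to be avoided in (c) have small union, so $\kappa$ orbits of $K$ are disjoint from them. There are at most $2^\sigma<\kappa$ isomorphism types of transitive actions of $K$, so more than $\kappa_i$ of these orbits have the same type. Choose $\kappa_i$ disjoint pairs of them, and let $z_{\xi i}$ interchange the orbits in each pair by an isomorphism and its inverse, fixing all other points. Then (a), (b), (c) hold.

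The $z_{\xi i}$ for $i<\tau$ have disjoint supports, and their product $z_\xi$ has large support. As $S(\kappa)/S_\kappa(\kappa)$ has trivial centre, we can choose $e_\xi$ with $e_\xi^{z_\xi}\ne^*e_\xi$. This completes the construction.

We claim that for $\zeta<\xi$,
$$h_\xi=^*h_\zeta k\quad\mbox{for some $k$ commuting with all members of }P_\zeta.$$
Let $j=d(\zeta,\xi)$. By $(*)$ and Lemma \ref{product}, omitting the factors $z_{\eta i}$ with $i\le j$ changes $h_\xi$ and $h_\zeta$ only on small sets. For $i>j$ and $\eta<\zeta$ we have $d(\eta,\xi)\le i\Leftrightarrow d(\eta,\zeta)\le i$, so the remaining factors with $\eta<\zeta$ are the same in the two products. Let $k$ be the product of the remaining factors $z_{\eta i}$ of $h_\xi$ with $\eta\ge\zeta$. For these, $d(\zeta,\eta)\le\max(j,d(\eta,\xi))\le i$, so they commute with the members of $P_\zeta$ by (a). This proves the claim.

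As $h_\zeta\in P_\zeta$, we also have $h_\xi=^*kh_\zeta$. Hence
$$g^{h_\xi}=^*g^{h_\zeta}\quad\mbox{and}\quad g^{h_\xi^{-1}}=^*g^{h_\zeta^{-1}}\qquad\mbox{for $g\in P_\zeta$ and }\xi\ge\zeta.$$
Every permutation lies in some $P_\zeta$. So the eventual values of $g^{h_\xi}$ and $g^{h_\xi^{-1}}$ define two mutually inverse automorphisms of $S(\kappa)/S_\kappa(\kappa)$, and we let $\Phi_U$ be the first.

Suppose that $\xi$ is the least element of $U\triangle U'$, say $\xi\in U$. Then $h_\xi$, $z_\xi$ and $e_\xi$ are the same in the two constructions. The proof of the claim shows that $h_{\xi+1}=^*z_\xi h_\xi$ in the first and $h_{\xi+1}=^*h_\xi$ in the second. Since $e_\xi\in P_{\xi+1}$, it follows that $\Phi_U(e_\xi)\ne^*\Phi_{U'}(e_\xi)$. So the group, which has cardinality $\kappa^+$, has $2^{\kappa^+}$ automorphisms, of which only $\kappa^+$ are inner. \done

\section{The case $\lambda\le\mu$ and conclusions}

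It remains to consider $G=S_\lambda(\mu)/S_\kappa(\mu)$ for $\lambda\le\mu$, which we assume in the next three lemmas. The preceding results describe an automorphism on each set of cardinality $<\lambda$, and the question is whether these descriptions fit together.

\begin{lemma}\label{local}
Suppose that $\lambda>\kappa^+$, or that all automorphisms of $S(\kappa)/S_\kappa(\kappa)$ are inner. Suppose also that every $\kappa$-coherent family of functions $w_A:A\to\mu$, indexed by ${\cal P}_\lambda(\mu)$, is $\kappa$-trivial. Then every automorphism $\Phi$ of $G$ is trivial.
\end{lemma}

\pf For large $A\in{\cal P}_\lambda(\mu)$ the set $A'=\Phi(A)$ has the same cardinality as $A$, and $\Phi$ restricts to an isomorphism from $\Sym(A)/S_\kappa(A)$ to $\Sym(A')/S_\kappa(A')$. If $\lambda>\kappa^+$ and $|A|>\kappa$ this is induced by a bijection by Theorem \ref{zfc}(i), and if $\lambda=\kappa^+$ it is so by hypothesis. Taking restrictions, we have for every $A\in{\cal P}_\lambda(\mu)$ an injection $w_A:A\to\mu$ such that $\Phi(B)=^*Bw_A$ for all $B\subseteq A$. These are $\kappa$-coherent by Lemma \ref{easy}(ii), so some $w:\mu\to\mu$ satisfies $w|A=^*w_A$ for all $A$.

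There cannot be $\kappa$ disjoint pairs on each of which $w$ is constant, so $w$ becomes injective on removing a small set from its domain. Its range then has small complement, since any set of cardinality $\kappa$ is almost equal to some $\Phi(A)=^*Aw$. So $w$ is almost equal to a permutation, and this induces $\Phi$. \done

\begin{lemma}\label{yes}
Every automorphism of $G$ is trivial in each of the following cases:

(i) $\lambda>\kappa^+$ and $C(\kappa)$ holds,

(ii) $\lambda=\kappa^+$, $\kappa$ is singular, and the statements of Theorem \ref{model} hold,

(iii) $\lambda=\mu$ is weakly compact or singular.
\end{lemma}

\pf The first hypothesis of Lemma \ref{local} holds in all cases (in (ii) by Theorem \ref{main}). Let $(w_A)$ be a $\kappa$-coherent family as there. Note that a function almost agreeing with $w_A$ for all $A$ of cardinality $\kappa$ does so for all $A$. This gives (i) at once.

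(ii) With $\tau$ and $\kappa_i$ as in Section 3, for $A\subseteq A'$ let $d(A,A')$ be the least $i$ such that $w_A$ and $w_{A'}$ differ at no more than $\kappa_i$ points of $A$. This is subadditive, so by $B(\tau,\tau^+)$ there are an infinite $\sigma<\kappa$ and a cofinal $\Lambda_0\subseteq{\cal P}_\lambda(\mu)$ such that $(w_A)_{A\in\Lambda_0}$ is $\sigma^+$-coherent. For each set of cardinality $\le\sigma^{++}$ choose a restriction to it of one of these functions, and apply $C(\sigma^+)$. The resulting function differs from each $w_A$, $A\in\Lambda_0$, at no more than $\sigma$ points, by the remark above with $\sigma^+$ in place of $\kappa$.

(iii) If $\mu$ is weakly compact, the structure $(V_\mu,\in,(w_\alpha)_{\alpha<\mu})$ has a transitive elementary extension containing $\mu$ \cite[Theorem 4.5]{Kanamori}. The $\mu$th term of the extended sequence almost agrees with every $w_\alpha$, and we replace any values $\ge\mu$ by $0$.

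If $\mu$ is singular, partition it into $cf(\mu)$ sets $A_i$ of cardinality $<\mu$, and let $w=\bigcup w_{A_i}$. Then $w$ differs from any $w_A$ at no more than $\sigma=\kappa+cf(\mu)$ points. Take a maximal disjoint family of sets $A$ of cardinality $\kappa$ with $w|A\ne^*w_A$. It has at most $\sigma$ members, since for the union $A'$ of $\sigma^+<\mu$ of them, $w$ would differ from $w_{A'}$ at $\sigma^+$ points. Let $Z$ be its union, and redefine $w$ on $Z$ as $w_Z$. By maximality the new function almost agrees with every $w_A$. \done

In the other direction we use the familiar device of turning a non-trivial coherent sequence into an automorphism.

\begin{lemma}\label{no}
$G$ has a non-trivial automorphism in each of the following cases:

(i) $\lambda=\kappa^+$, and $\kappa$ is regular or $\square_\kappa$ holds,

(ii) $V=L$, and $\lambda\le\nu\le\mu$ for some regular $\nu$ which is not weakly compact.
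\end{lemma}

\pf In case (i) let $\nu=\kappa^+$. We first find a $\kappa$-coherent family $u_\xi:\xi\to\kappa$ $(\xi<\nu)$ which is not $\kappa$-trivial.

In case (i) let $u_\xi(\eta)=d(\eta,\xi)$, with $d$ from Theorem \ref{rho}. For $\zeta<\xi$, $u_\zeta$ and $u_\xi$ agree outside $D(\xi,d(\zeta,\xi))$. Each $u_\xi$ has small fibres, whereas any function from $\kappa^+$ to $\kappa$ is constant on a large subset of some $\xi<\kappa^+$.

In case (ii), by results of Jensen and K\"onig \cite{Konig} (see \cite[Theorem 3.21]{BL}), there is an $\aleph_0$-coherent family $u_\xi:\xi\to2$ which is not $\aleph_0$-trivial. Suppose that $u:\nu\to2$ differs from each $u_\xi$ on a small set $Y_\xi$. Then $Y_\zeta\triangle(Y_\xi\cap\zeta)$ is finite for $\zeta<\xi$. If for every $\zeta$ some $Y_\xi-\zeta$ were infinite, then after $\kappa$ steps we would reach a large $Y_\xi$. So for some $\zeta$ all the $Y_\xi-\zeta$ are finite, and then $u_\zeta\cup u|(\nu-\zeta)$ shows that the family is $\aleph_0$-trivial, a contradiction.

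Now regard $\nu\times(\kappa+1)$ as a subset of $\mu$, and let $t_\xi$ be the involution interchanging $(\eta,\kappa)$ and $(\eta,u_\xi(\eta))$ for each $\eta<\xi$. The support of any $g\in S_\lambda(\mu)$ involves only a bounded set of $\eta<\nu$, so $g^{t_\xi}$ is eventually constant up to $=^*$. This defines an endomorphism of $G$ which is its own inverse. If it were conjugation by $w$, then by Lemma \ref{easy}(ii), $w$ would almost agree with $t_\xi$ on $\xi\times\{\kappa\}$ for every $\xi$. The second co-ordinate of $(\eta,\kappa)w$ (taken as $0$ where undefined) would then show that $(u_\xi)$ is $\kappa$-trivial. \done

\noindent{\bf Further remarks}

By Lemma \ref{test}(i), an outer automorphism of $S(\kappa)/S_\kappa(\kappa)$ induces an automorphism of ${\cal P}(\kappa)/{\cal P}_\kappa(\kappa)$ which is not given by an injection on any large set. So Theorem \ref{outer} extends the theorem of \cite{KS} for $2^\kappa=\kappa^+$ to singular strong limit cardinals satisfying $\square_\kappa$. For the same reason, in the model of \cite{KST} the group has only inner automorphisms for the inaccessible $\kappa$ considered there. So the inaccessible case is independent as well. There $2^\kappa=\kappa^{++}$, and Theorem \ref{outer} shows that under GCH the exclusion of inaccessible cardinals from our model is unavoidable.

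We do not know whether $\square_\kappa$ yields outer automorphisms when $\kappa$ is a singular strong limit cardinal with $2^\kappa>\kappa^+$, nor the exact consistency strength of the positive answer.

\vspace{.1in}

\noindent{\bf Conclusions}

We can now list, in each of our two models, the triples $\aleph_0<\kappa<\lambda\le\mu^+$ for which all automorphisms of $S_\lambda(\mu)/S_\kappa(\mu)$ are trivial. For such a triple the automorphism group is $S(\mu)/S_\kappa(\mu)$, which acts faithfully by Lemma \ref{easy}(ii), and the outer automorphism group is $S(\mu)/S_\lambda(\mu)$.

\begin{theorem}\label{positive}
If ZFC is consistent with a proper class of supercompact cardinals, then ZFC + GCH is consistent with the following statement. For all $\aleph_0<\kappa<\lambda\le\mu^+$, the group $S_\lambda(\mu)/S_\kappa(\mu)$ has a non-trivial automorphism if and only if $\kappa$ is regular and $\lambda=\kappa^+\le\mu$. The `if' part is a theorem of ZFC.
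\end{theorem}

\pf We work in the model of Theorem \ref{model}. If $\lambda=\mu^+$, Theorem \ref{zfc} applies unless $\kappa=\mu$ is a limit cardinal. In that case $\kappa$ is singular, and Theorem \ref{main} applies with $\theta=cf(\kappa)^+$. If $\lambda\le\mu$ we use Lemmas \ref{yes}(i),(ii) and \ref{no}(i). \done

\begin{theorem}\label{inL}
Assume $V=L$, and let $\aleph_0<\kappa<\lambda\le\mu^+$. All automorphisms of $S_\lambda(\mu)/S_\kappa(\mu)$ are trivial if and only if one of the following holds:

(i) $\lambda=\mu^+$, and $\kappa<\mu$ or $\kappa$ is a successor cardinal,

(ii) $\lambda=\mu$, and $\mu$ is singular or weakly compact.
\end{theorem}

\pf GCH and all the $\square_\kappa$ hold in $L$, so the case $\lambda=\mu^+$ follows from Theorems \ref{zfc} and \ref{outer}. For $\lambda\le\mu$, Lemma \ref{yes}(iii) applies if (ii) holds. Otherwise Lemma \ref{no}(ii) applies, with $\nu=\lambda^+$ if $\lambda<\mu$ and $\nu=\mu$ if $\lambda=\mu$. \done

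\begin{corollary}
(i) The statement that $S(\mu)/S_\kappa(\mu)$ has no outer automorphisms whenever $\aleph_0<\kappa\le\mu$ is independent of ZFC + GCH, relative to a proper class of supercompact cardinals.

(ii) Its instance $\kappa=\mu=\aleph_\omega$ is independent of ZFC + GCH, relative to one supercompact cardinal.

(iii) Any instance in which $\kappa=\mu$ is a singular strong limit cardinal implies that $0^\sharp$ exists.
\end{corollary}

\pf (i) follows from the last two theorems, and (ii) from Theorem \ref{inL} and Corollary \ref{pfa}(ii). If $0^\sharp$ does not exist, Jensen's covering theorem gives $2^\kappa=\kappa^+$ and $\square_\kappa$ for every singular strong limit $\kappa$ (see \cite{Jech}), so (iii) follows from Theorem \ref{outer}. \done

\end{document}
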